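# Cohomology of crossed modules and catⁿ-groups with arbitrary coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paoli related the cotriple cohomology of a crossed module to the cohomology of its classifying space, for two special kinds of coefficients built from a π₁-module. We give such a comparison for every Beck module over every catⁿ-group. We deduce a formula for cohomological dimension and a Stallings–Swan theorem for catⁿ-groups. We also show that the higher cohomology of a crossed module vanishes on injective coefficients exactly when its π₂ embeds in ℚ.

## 1. Introduction

### Known results

Let $\Phi=(T,G,\mu)$ be a crossed module, with $\pi_1=\operatorname{coker}\mu$ and $\pi_2=\ker\mu$. Carrasco, Cegarra and R.-Grandjeán [CCG] introduced its cotriple (co)homology with trivial coefficients. R.-Grandjeán, Ladra and Pirashvili [GLP] related the integral homology to that of the classifying space $B\Phi$.

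The general coefficients for the cotriple cohomology $D^*(\Phi,M)$ are the *Beck modules*, that is, the abelian group objects over $\Phi$. Such a module consists of a map of $G$-modules $\delta:A_1\to A_0$ together with a compatible action of $T$ by homotopies $A_0\to A_1$. The action of $G$ need not factor through $\pi_1$.

Paoli [P1, Theorem 13 and §7] treated the modules $(A\to0)$ and $(0\to A)$, where $A$ is a $\pi_1$-module. For $q>0$ she proved $D^q(\Phi,(0\to A))\cong H^{q+1}(B\Phi;A)$ and obtained the exact sequence
$$\cdots\to H^{q+1}(G;A)\to D^q(\Phi,(A\to 0))\to H^{q+2}(B\Phi;A)\to H^{q+2}(G;A)\to\cdots,$$
with analogues in homology. At the end of §5 she conjectured that $D^q(\Phi,(A\to0))\cong H^{q+2}(B\Phi,BG;A)$. In [P2] she showed that $D^{>0}$ does not always vanish on injective Beck modules.

For catⁿ-groups, Casas, Ellis, Ladra and Pirashvili [CELP] described the integral homology of the classifying space as a derived functor. Hopf formulas were given in [CIKL, EG]. Donadze and Van der Linden [DV] studied a different, homotopy invariant, homology of crossed modules. For strict Lie 2-groups with general 2-representations, Angulo [A] constructed a cochain complex in low degrees.

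I know of no earlier comparison between cotriple cohomology and classifying spaces for general Beck modules, even when $n=1$.

### New results

We use the following notation, explained in §2. Put $\langle n\rangle=\{1,\dots,n\}$. We identify a catⁿ-group $\Phi$ with its multinerve, an $n$-simplicial group. For $I\subseteq\langle n\rangle$, the face $\Phi|_I$ retains only the directions in $I$. Its classifying space $X_I$ is a subcomplex of $X=B\Phi$. For a crossed module these spaces are $BG\subseteq B\Phi$.

A Beck module $M$ has a chain complex $CM$, with subcomplexes $C_JM$ for $J\subseteq\langle n\rangle$. For $I\subseteq J$, the complex $C_JM$ is a module over the chains on the loop group of $X_I$. So is
$$Q_I=CM\Big/\sum_{j\notin I}C_{\langle n\rangle\setminus j}M .$$
We write $\mathbb H^*$ for cohomology of $X_I$ with such coefficients.

**Theorem 1.** *Let $\Phi$ be a catⁿ-group and $M$ any Beck module over it.*

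*(a) $D^q(\Phi,M)\cong\operatorname{Ext}^q_{\mathbb Z[\Phi]}(\mathfrak a,M)$. Here $\mathfrak a$ is the augmentation ideal of the $n$-simplicial ring $\mathbb Z[\Phi]$, and Ext is taken in the abelian category of all $n$-simplicial $\mathbb Z[\Phi]$-modules.*

*(b) $D^*(\Phi,M)$ is the cohomology of the homotopy limit, over pairs $I\subseteq J$, of explicit complexes computing $\mathbb H^{*+1}(X_I,*;C_JM)$. There is a spectral sequence with $n+1$ columns*
$$E_1^{p,q}=\bigoplus_{|I|=n-p}\mathbb H^{q+1}(X_I,*;Q_I)\ \Longrightarrow\ D^{p+q}(\Phi,M).$$

*(c) For a crossed module and any Beck module $M=(A_1\xrightarrow{\delta}A_0)$, there is an exact sequence*
$$0\to\operatorname{Der}(\pi_1,\ker\delta)\to\operatorname{Der}(G,A_1)\to D^0(\Phi,M)\to\mathbb H^1(B\Phi,*;CM)\to H^2(G;A_1)\to\cdots$$
*which continues, for $q\ge1$, as*
$$\cdots\to H^{q+1}(G;A_1)\to D^q(\Phi,M)\to\mathbb H^{q+1}(B\Phi;CM)\to H^{q+2}(G;A_1)\to\cdots.$$

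Paoli's two cohomological results are the cases $A_0=0$ and $A_1=0$ of (c).

For $S\subseteq\langle n\rangle$ and a $\pi_1X$-module $A$, let $A[S]$ be the Beck module consisting of $A$ placed at the vertex $S$ of the $n$-cube. Put $\partial_SX=*\cup\bigcup_{i\in S}X_{\langle n\rangle\setminus i}$.

**Theorem 2.** *For all $q\ge 0$,*
$$D^q(\Phi,A[S])\cong H^{q+1+|S|}(X,\partial_SX;A),\qquad D_q(\Phi,A[S])\cong H_{q+1+|S|}(X,\partial_SX;A).$$

The case $n=1$, $S=\{1\}$ is Paoli's conjecture. The case $S=\emptyset$, $A=\mathbb Z$ recovers the description in [CELP].

Let $\operatorname{cd}\Phi$ be the least $d\geq0$ such that $D^q(\Phi,-)=0$ for all $q\ge d$. Let $\operatorname{cd}X_I$ be the least $d\geq0$ such that $H^q(X_I,*;-)$ vanishes on all local systems for all $q>d$. Both may be infinite. For a group, both are the usual cohomological dimension.

**Theorem 3.** *(a) $\operatorname{cd}\Phi=\max_I\operatorname{cd}X_I$. For a crossed module this is $\max(\operatorname{cd}G,\operatorname{cd}\pi_1)$ if $\pi_2=0$, and is infinite otherwise.*

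*(b) For a catⁿ-group the following are equivalent:*

1. *$\Phi$ is projective;*
2. *$D^1(\Phi,M)=0$ for all Beck modules $M$;*
3. *every $X_I$ is homotopy equivalent to a (possibly empty) wedge of circles.*

The last theorem sharpens the result of [P2] to a classification.

**Theorem 4.** *For a crossed module $\Phi$ the following are equivalent:*

1. *$D^q(\Phi,E)=0$ for all injective Beck modules $E$ and all $q>0$;*
2. *the same holds for $q=1,2$;*
3. *$\pi_2$ is isomorphic to a subgroup of $\mathbb Q$.*

*For every crossed module and every injective $E$, one has $D^1(\Phi,E)\cong\operatorname{Hom}((\wedge^2\pi_2\to0),E)$.*

The key step is Proposition 7: the reflection from $n$-simplicial groups to catⁿ-groups carries free resolutions of a catⁿ-group to projective resolutions.

## 2. Conventions

### Catⁿ-groups

Let $\mathcal S_n$ be the category of $n$-simplicial groups. A *slice* of $H\in\mathcal S_n$ is a simplicial group obtained by fixing all indices but one. Call $H$ *Segal* if every slice is the nerve of a groupoid. Equivalently, the Moore complex of every slice vanishes above degree 1.

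By Loday [L], the multinerve identifies catⁿ-groups with the full subcategory $\mathcal C_n\subset\mathcal S_n$ of Segal objects, and $\mathcal C_1$ is equivalent to the category of crossed modules. The subcategory $\mathcal C_n$ is closed under limits, subobjects and quotients. Its inclusion therefore has a left adjoint $\Pi$, given by the largest Segal quotient. Surjections are understood levelwise, and *projective* means projective with respect to surjections.

The face $H|_I$ is obtained by setting the indices outside $I$ equal to $0$. We write $\mathrm d$ for the diagonal of a multisimplicial object. We freely use the fact that a map which is a weak equivalence on all slices in one direction is a weak equivalence on diagonals.

The space $X=B\Phi$ is the realization of the $(n+1)$-simplicial set $(k,\mathbf m)\mapsto(\Phi_{\mathbf m})^k$. It has one cell $\Delta^k\times\Delta^{m_1}\times\dots\times\Delta^{m_n}$ for each element that is nondegenerate in all directions. The subcomplex $X_I$ consists of the cells with $m_j=0$ for all $j\notin I$. We have $\pi_{k+1}X_I=\pi_k\mathrm d(\Phi|_I)$, and $\pi_kX=0$ for $k>n+1$ [L].

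Let $H\in\mathcal C_1$ have source and target maps $s,t$, and put $T=\ker(s:H_1\to H_0)$. There are natural bijections
$$H_m\cong H_0\times T^m. \tag{1}$$
There is also a natural exact sequence of simplicial groups
$$1\to T\to\operatorname{Dec}H\to H\to1. \tag{2}$$
Here $(\operatorname{Dec}H)_m=H_{m+1}$ is the décalage, the surjection forgets the last arrow, and $T$ is constant. The last-vertex map $\operatorname{Dec}H\to H_0$ is a homotopy equivalence, and it restricts to $t$ on $T$.

### Resolutions

Write $\Delta^{\mathbf m}$ for the representable $n$-simplicial sets. A *free* object of $\mathcal S_n$ is the levelwise free group $F[Y]$ on a disjoint union $Y$ of representables. Since $\operatorname{Hom}(F[\Delta^{\mathbf m}],H)=H_{\mathbf m}$, the object $\Pi F[Y]$ is projective in $\mathcal C_n$.

Put $\mathbf 1=(1,\dots,1)$. The functor $U:\mathcal C_n\to\mathrm{Set}$, $U\Phi=\Phi_{\mathbf 1}$, has left adjoint $Z\mapsto\Pi F[Z\times\Delta^{\mathbf 1}]$. Let $\mathbb G$ be the resulting cotriple. For $n=1$ we have $U\Phi=T\times G$, so this is the cotriple of [CCG, P1].

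A *projective resolution* of $\Phi$ is an augmented simplicial object $P_\bullet\to\Phi$ in $\mathcal C_n$ which has projective terms and is a weak equivalence in every multidegree. The cotriple resolution $\mathbb G_\bullet\Phi$ is one. Indeed, it is a weak equivalence in multidegree $\mathbf 1$, and (1), applied one direction at a time, gives the other multidegrees.

Any projective resolution computes the cotriple derived functors [BB]. We recall the reason. Let $P'\to\Phi$ be a map with $P'$ projective. Then $\operatorname{Hom}_{/\Phi}(P',P_\bullet)$ is a retract of a product of fibres of the trivial Kan fibration $UP_\bullet\to U\Phi$, so it is contractible. Hence $\mathbb Z\operatorname{Hom}_{/\Phi}(-,P_\bullet)$ resolves the constant functor $\mathbb Z$ on projectives over $\Phi$. By the comparison theorem and Yoneda's lemma, any two projective resolutions become chain homotopy equivalent under every functor from $\mathcal C_n/\Phi$ to an abelian category.

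### Modules

Put $R=\mathbb Z[\Phi]$. An *$R$-module* is an $n$-simplicial module over this $n$-simplicial ring. The modules $R\otimes\mathbb Z[\Delta^{\mathbf m}]$ are projective generators, and we call their direct sums *free*.

The abelian group objects of $\mathcal S_n/\Phi$ are the semidirect products $M\rtimes\Phi$, where $M$ is an $R$-module. Such a product is Segal exactly when $M$ is. Thus **Beck modules over $\Phi$ are the Segal $R$-modules.** Equivalently, they are the $R$-modules whose normalized $n$-fold complex $NM$ is supported in $\{0,1\}^n$. Write $\tau K$ for the largest Segal quotient module of an $R$-module $K$.

For $H\to\Phi$ in $\mathcal S_n$, put $\Omega H=R\otimes_{\mathbb Z[H]}\mathfrak a(H)$, formed levelwise, where $\mathfrak a(H)$ is the augmentation ideal. Then
$$\operatorname{Der}(H,M):=\operatorname{Hom}_{/\Phi}(H,M\rtimes\Phi)=\operatorname{Hom}_R(\Omega H,M).$$
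The *cotangent complex* is $\mathbb L=\tau\Omega\,\mathbb G_\bullet\Phi$. By definition,
$$D^q(\Phi,M)=H^q\operatorname{Der}(\mathbb G_\bullet\Phi,M)=H^q\operatorname{Hom}_R(\mathbb L,M).$$

### Cohomology with coefficients in a complex

For an $n$-simplicial abelian group $K$, let $CK$ be the total complex of $NK$. Let $C_IK=C(K|_I)$ be the subcomplex of multidegrees supported in $I$. The shuffle product, taken in each direction, makes $\Lambda_I=C_IR$ a differential graded (DG) ring with $H_0\Lambda_I=\mathbb Z[\pi_1X_I]$. It is the cellular chain algebra of the loop group of $X_I$. If $K$ is an $R$-module and $I\subseteq J$, then $C_JK$ is a DG $\Lambda_I$-module.

For a DG $\Lambda_I$-module $Q$ define, using Ext in the derived category,
$$\mathbb H^q(X_I;Q)=\operatorname{Ext}^q_{\Lambda_I}(\mathbb Z,Q),\qquad \mathbb H^{q+1}(X_I,*;Q)=\operatorname{Ext}^q_{\Lambda_I}(C_I\mathfrak a,Q).$$
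For nonnegatively graded $Q$, the absolute and pointed groups agree in degrees $\ge2$.

For a $\pi_1X_I$-module in degree $0$, these are the ordinary cohomology groups with local coefficients. This is the classical bar-construction description of the cohomology of a classifying space. In the pointed form that we need, it also follows by comparing Theorems 1(b) and 2 for $A[\emptyset]$; their proofs do not use it.

Consequently, for bounded $Q$, truncating $Q$ gives a spectral sequence
$$H^a(X_I,*;H_jQ)\Longrightarrow\mathbb H^{a-j}(X_I,*;Q). \tag{3}$$
For the complex $CM$ in Theorem 1(c), its only rows have coefficients $\operatorname{coker}\delta$ and $\ker\delta$.

## 3. Reflecting resolutions

**Lemma 5.** *Let $P\in\mathcal S_n$ be free. Then $\mathrm d(P|_I)\to\mathrm d((\Pi P)|_I)$ is a weak equivalence for every $I$.*

*Proof.* Let $\rho:\mathcal S_n\to\mathcal S_{n-1}$ be the functor that sets one index equal to zero. Its right adjoint $\rho_*$ forms the indiscrete groupoid in that direction:
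$$(\rho_*H)_{\mathbf m',m}=(H_{\mathbf m'})^{m+1}.$$
Both functors preserve Segal objects. For Segal $H$ we therefore have
$$\operatorname{Hom}(\rho\Pi P,H)=\operatorname{Hom}(\Pi P,\rho_*H)=\operatorname{Hom}(P,\rho_*H)=\operatorname{Hom}(\rho P,H).$$
So $\rho P\to\rho\Pi P$ is the reflection of $\rho P$. Moreover $\rho P$ is free, since $\rho\Delta^{\mathbf m}$ is a disjoint union of representables. It therefore suffices to treat $I=\langle n\rangle$.

Let $\operatorname{Path}_iH$ be obtained by applying $(-)^{\Delta^1}$ to each slice of $H$ in direction $i$. An *$i$-homotopy* between maps $H'\to H$ is a morphism $H'\to\operatorname{Path}_iH$ with those maps as endpoints. It induces a simplicial homotopy on diagonals.

If $H$ is Segal, so is $\operatorname{Path}_iH$. Its slices in direction $i$ are nerves of arrow groupoids, and its other slices are limits of nerves. Thus for any $i$-homotopy, the composite $H'\to\operatorname{Path}_iH\to\operatorname{Path}_i\Pi H$ factors through $\Pi H'$. So $\Pi$ preserves $i$-homotopies.

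Write $P=F[\coprod_{z\in Z}\Delta^{\mathbf m_z}]$. Collapsing the simplices to points, one direction at a time, gives maps
$$P=P^0\to P^1\to\dots\to P^n.$$
The $i$-th map is an $i$-homotopy equivalence, because a simplex deformation retracts onto its first vertex. The object $P^n$ is the constant free group on $Z$, so $\Pi P^n=P^n$. Hence both $\mathrm dP\to\mathrm dP^n$ and $\mathrm d\Pi P\to\mathrm dP^n$ are weak equivalences, and the lemma follows. ∎

**Lemma 6.** *Let $H_\bullet\to H'_\bullet$ be a map of simplicial objects of $\mathcal C_n$. Suppose that $\mathrm d(H_\bullet|_I)\to\mathrm d(H'_\bullet|_I)$ is a weak equivalence for every $I$, where the diagonal includes the direction $\bullet$. Then $H_{\bullet,\mathbf m}\to H'_{\bullet,\mathbf m}$ is a weak equivalence for every $\mathbf m$.*

*Proof.* The case $n=0$ is trivial. For $n=1$, apply (2) to each $H_k$ and take diagonals. This gives an exact sequence of simplicial groups
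$$1\to T_\bullet\to\mathrm d\operatorname{Dec}H_\bullet\to\mathrm dH_\bullet\to1,$$
whose middle term is naturally weakly equivalent to $H_{\bullet,0}$. By hypothesis, our map is a weak equivalence on the middle and right terms. The five lemma shows that $T_\bullet\to T'_\bullet$ is a weak equivalence. Now use (1).

Let $n>1$. For $I\subseteq\langle n-1\rangle$, take the diagonal of $H_\bullet|_{I\cup\{n\}}$ over $\bullet$ and the directions in $I$. The result is a simplicial object of $\mathcal C_1$. The hypotheses for $I$ and $I\cup\{n\}$ let us apply the case $n=1$ to it. It follows that, for each fixed value of the last index, our map satisfies the hypothesis of the lemma for $n-1$. Induction finishes the proof. ∎

**Proposition 7.** *Let $\Phi\in\mathcal C_n$. Let $P_\bullet\to\Phi$ be an augmented simplicial object of $\mathcal S_n$ which has free terms and is a weak equivalence in each multidegree. Then $\Pi P_\bullet\to\Phi$ is a projective resolution in $\mathcal C_n$.*

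*Proof.* Each $\Pi P_k$ is projective. Consider $P_\bullet\to\Pi P_\bullet\to\Phi$. The composite is a weak equivalence on the total diagonal of every face. By Lemma 5 the same holds for the first map, and hence for the second. Apply Lemma 6 to the second map. ∎

Such a $P_\bullet$ exists: take the cotriple resolution for the forgetful functor from $\mathcal S_n$ to $\mathbb N^n$-graded sets.

**Corollary 8.** *For any free resolution $K_\bullet\to\mathfrak a$ of $R$-modules, $\mathbb L$ is chain homotopy equivalent to $\tau K_\bullet$. In particular, Theorem 1(a) holds.*

*Proof.* By Proposition 7, $\mathbb L\simeq\tau\Omega\Pi P_\bullet$. The modules $\tau\Omega\Pi P_k$ and $\tau\Omega P_k$ represent the same functor on Beck modules, because $M\rtimes\Phi$ is Segal. So $\mathbb L\simeq\tau\Omega P_\bullet$.

Since $\Omega F[Y]=R\otimes\mathbb Z[Y]$, each $\Omega P_k$ is free. In multidegree $\mathbf m$, the simplicial group $P_{\bullet,\mathbf m}$ is a free simplicial resolution of $\Gamma=\Phi_{\mathbf m}$. By the cotriple description of group homology [BB, Q], the complex $(\Omega P_\bullet)_{\mathbf m}$ has homology $\mathfrak a(\Gamma)$ in degree $0$ and $H_{q+1}(\Gamma;\mathbb Z\Gamma)=0$ in degrees $q>0$.

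Thus $\Omega P_\bullet$ is a free resolution of $\mathfrak a$, and so it is homotopy equivalent to $K_\bullet$. Finally, $\operatorname{Hom}_R(\tau K_\bullet,M)=\operatorname{Hom}_R(K_\bullet,M)$ for a Beck module $M$. ∎

## 4. Proof of Theorem 1(b) and (c)

### The complex

Let $K$ be an $R$-module that is levelwise free as an abelian group. Let $B_IK=B(\Lambda_I,\Lambda_I,C_IK)$ be the unnormalized bar resolution. It is a semifree resolution of $C_IK$. For $I\subseteq J$, put
$$\mathcal E_{I,J}(K)=\operatorname{Hom}_{\Lambda_I}(B_IK,C_JM).$$
This cochain complex computes $\operatorname{Ext}^*_{\Lambda_I}(C_IK,C_JM)$, and it vanishes in degrees below $-n$. Up to shifts of the factors, its underlying graded group is
$$\prod_{k\ge0}\operatorname{Hom}_{\mathbb Z}(\Lambda_I^{\otimes k}\otimes C_IK,\,C_JM). \tag{4}$$

The complex is contravariant in $I$ and covariant in $J$. The pairs $I\subseteq J$, ordered accordingly, form the $n$-th power of the poset
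$$(\emptyset,\emptyset)\longrightarrow(\emptyset,\{1\})\longleftarrow(\{1\},\{1\}).$$
Let $\mathcal T(K)$ be the homotopy limit, formed by taking the standard homotopy pullback in each of the $n$ coordinates. Thus
$$\mathcal T(K)^r=\bigoplus_{I\subseteq J}\mathcal E_{I,J}(K)^{\,r-|J\setminus I|}.$$
The differential is the signed sum of the internal differential and the maps that delete an element from $I$ or add one to $J$.

A module map $K\to M$ gives compatible $0$-cocycles $B_IK\to C_IK\to C_JM$. This defines a natural chain map
$$\theta:\operatorname{Hom}_R(K,M)\to\mathcal T(K),$$
whose source is placed in degree $0$.

**Lemma 9.** *If $K$ is a free $R$-module, then $\theta$ is a quasi-isomorphism.*

*Proof.* Both sides turn direct sums into products, so take $K=R\otimes\mathbb Z[\Delta^{\mathbf m}]$. Let $V=N\mathbb Z[\Delta^{\mathbf m}]$. This is the external tensor product of the normalized chain complexes $C_*(\Delta^{m_i})$. For any $n$-fold complex $W$, write $W_I$ for the total complex of its part supported in $I$.

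The inclusion $V_I\to C_IK$, placed in bar degree $0$, extends to a module map $\Lambda_I\otimes V_I\to B_IK$. Its composite with $B_IK\to C_IK$ is the shuffle map, which is a quasi-isomorphism by the Eilenberg–Zilber theorem. So $\Lambda_I\otimes V_I\to B_IK$ is a quasi-isomorphism of semifree modules, and hence a homotopy equivalence. Restriction along it gives quasi-isomorphisms
$$\mathcal E_{I,J}(K)\to\operatorname{Hom}_{\mathbb Z}(V_I,C_JM),$$
which are strictly natural in $(I,J)$.

By the Dold–Kan correspondence, $\operatorname{Hom}_R(K,M)=\operatorname{Mor}(V,NM)$, where Mor denotes morphisms of $n$-fold complexes. It remains to show that
$$\operatorname{Mor}(V,W)\to\operatorname*{holim}_{I\subseteq J}\operatorname{Hom}_{\mathbb Z}(V_I,W_J) \tag{5}$$
is a quasi-isomorphism for every $n$-fold complex $W$ of abelian groups supported in $\{0,1\}^n$.

Both sides of (5) are exact in $W$, since $V$ is projective. Filtering $W$ by total degree, we may assume that it is a single group $A$ in a multidegree $(\epsilon_1,\dots,\epsilon_n)$. Then (5) is the tensor product of $A$ with $n$ instances of (5) in one direction, namely those with $V=C_*(\Delta^{m_i})$ and $W=\mathbb Z$ in degree $\epsilon_i$. These are maps between bounded complexes of finitely generated free abelian groups. If they are quasi-isomorphisms, then they are homotopy equivalences, and so is their tensor product with $A$.

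In one direction, the target of (5) is the homotopy pullback of
$$\operatorname{Hom}(V_0,W_0)\to\operatorname{Hom}(V_0,W)\leftarrow\operatorname{Hom}(V,W).$$
The right-hand map is surjective, so the strict pullback computes it. For $\epsilon=0$ the pullback is $C^*(\Delta^m)$. For $\epsilon=1$ it is $C^{*+1}(\Delta^m,\operatorname{sk}_0\Delta^m)$. Each of these complexes lies in degrees $\ge0$ and has cohomology only in degree $0$. Its $0$-cocycles are exactly the chain maps $V\to W$. ∎

### Proof of (b)

Choose a free resolution $K_\bullet\to\mathfrak a$. In each chain degree, $C_IK_\bullet\to C_I\mathfrak a\to0$ is an exact sequence of free abelian groups, so it splits. By (4), the sequence
$$0\to\mathcal T(\mathfrak a)\to\mathcal T(K_0)\to\mathcal T(K_1)\to\cdots$$
is exact. All its terms vanish in degrees below $-n$. Together with Lemma 9, this gives quasi-isomorphisms
$$\mathcal T(\mathfrak a)\to\operatorname{Tot}\mathcal T(K_\bullet)\leftarrow\operatorname{Hom}_R(K_\bullet,M).$$
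By (a), we get $H^*\mathcal T(\mathfrak a)=D^*(\Phi,M)$. This is the first assertion of (b).

Filter $\mathcal T(\mathfrak a)$ by the subcomplexes $F^p$ consisting of the terms with $|I|\le n-p$. Fix $I$ with $|I|=n-p$. The signed inclusions form a complex of DG $\Lambda_I$-modules
$$0\to C_IM\to\bigoplus_{j\notin I}C_{I\cup j}M\to\dots\to CM\to Q_I\to0. \tag{6}$$

This complex is exact. To see this, consider a multidegree with support $S$. It occurs in $C_JM$, for $J\supseteq I$, exactly when $J\supseteq I\cup S$. If $I\cup S\ne\langle n\rangle$, its contribution is the acyclic complex of a constant cube, and it does not occur in $Q_I$. Otherwise it occurs only in $CM$ and in $Q_I$.

Apply the exact functor $\operatorname{Hom}_{\Lambda_I}(B_I\mathfrak a,-)$ to (6). We obtain
$$H^{p+q}(F^p/F^{p+1})=\bigoplus_{|I|=n-p}\operatorname{Ext}^q_{\Lambda_I}(C_I\mathfrak a,Q_I).$$
The filtration is finite, so this gives the spectral sequence. ∎

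### Proof of (c)

For $n=1$ we have $Q_{\{1\}}=CM$, and $Q_\emptyset$ is $A_1$ in chain degree $1$. Hence
$$H^q(F^1)=H^{q+1}(BG,*;A_1),\qquad H^q(F^0/F^1)=\mathbb H^{q+1}(B\Phi,*;CM).$$
Take the long exact sequence of $F^1\subset F^0$. By (3), its first term is
$$\mathbb H^0(B\Phi,*;CM)=H^1(B\Phi,*;\ker\delta)=\operatorname{Der}(\pi_1,\ker\delta).\qquad ∎$$

**Example.** Let $\Phi=(\mathbb Z\to1)$, so that $B\Phi\simeq\mathbb{CP}^\infty$. Truncation gives a quasi-isomorphism from $CR$ to the exterior algebra on a generator $\varepsilon$ of degree $1$. On a Beck module, this generator acts by a map $\varepsilon:A_0\to A_1$ with $\delta\varepsilon=0$ and $\varepsilon\delta=0$. Theorem 1(c) and the periodic resolution over the exterior algebra give, for $q>0$,
$$D^q(\Phi,M)=\begin{cases}\ker\varepsilon/\operatorname{im}\delta&q\text{ odd},\\ \ker\delta/\operatorname{im}\varepsilon&q\text{ even}.\end{cases}$$
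For $M=\tau R$ we have $A_0=A_1=\mathbb Z$, $\delta=0$ and $\varepsilon=1$, so all these groups vanish. The trivial action on the same complex gives $\mathbb Z$ in every positive degree. Thus the cohomology is not determined by the map of $G$-modules $\delta$.

## 5. Proof of Theorem 2

Put $\pi=\pi_1X$. The module $A[S]$ has normalization $A$, placed in the multidegree given by the indicator function of $S$. Every $\Phi_{\mathbf m}$ acts on it through $\pi$.

For an $R$-module $K$, put $\bar K=\mathbb Z\pi\otimes_RK$, formed levelwise, and define
$$\Theta(K)_r=\Big(C\bar K\Big/\sum_{i\in S}C_{\langle n\rangle\setminus i}\bar K\Big)_{r+|S|}.$$
This complex lies in degrees $\ge0$. The Dold–Kan correspondence gives
$$\operatorname{Hom}_R(K,A[S])=\operatorname{Hom}_\pi(H_0\Theta K,A).$$
Since $A[S]$ is Segal, it follows that $H_0\Theta\tau K=H_0\Theta K$.

So $D^*(\Phi,A[S])$ is the cohomology of $\operatorname{Hom}_\pi(H_0\Theta\mathbb L,A)$, where $H_0\Theta$ is applied termwise. We define $D_*(\Phi,A[S])$ as the homology of $A\otimes_\pi H_0\Theta\mathbb L$. For $n=1$ and $S=\{1\}$ this is Paoli's definition, because $H_0\Theta\Omega$ represents the same functor as her Diff with scalars extended to $\mathbb Z\pi$.

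For $K=R\otimes\mathbb Z[\Delta^{\mathbf m}]$ we have
$$\Theta K=\mathbb Z\pi\otimes\bigotimes_{i\in S}C_{*+1}(\Delta^{m_i},\operatorname{sk}_0\Delta^{m_i})\otimes\bigotimes_{i\notin S}C_*(\Delta^{m_i}).$$
Its homology is a free $\mathbb Z\pi$-module concentrated in degree $0$. Let $K_\bullet\to\mathfrak a$ be a free resolution. By Corollary 8 and this computation,
$$H_0\Theta\mathbb L\simeq H_0\Theta K_\bullet\simeq\operatorname{Tot}\Theta K_\bullet.$$

Let $W_k$ be the term of degree $k+1$ in the levelwise normalized bar resolution of $\mathbb Z$ over the groups $\Phi_{\mathbf m}$. Then $W_\bullet\to\mathfrak a$ is a resolution by $R$-modules, so there is a comparison map $K_\bullet\to W_\bullet$. In each multidegree this is a comparison of two projective resolutions, and hence a homotopy equivalence. Therefore $\operatorname{Tot}\Theta K_\bullet\to\operatorname{Tot}\Theta W_\bullet$ is a quasi-isomorphism.

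By the description of the cells of $X$ in §2, $\operatorname{Tot}C\bar W_\bullet$ is the cellular complex $C_{*+1}(X,*;\mathbb Z\pi)$. Passing to $\Theta$ removes exactly the cells of $\partial_SX$ and shifts degrees by $|S|$. Thus
$$H_0\Theta\mathbb L\simeq C_{*+1+|S|}(X,\partial_SX;\mathbb Z\pi).$$
Both sides are nonnegative complexes of projective $\mathbb Z\pi$-modules, so they are chain homotopy equivalent. Apply $\operatorname{Hom}_\pi(-,A)$ and $A\otimes_\pi-$. ∎

## 6. Proof of Theorem 3

**Lemma 10.** *For every Beck module $M'$ over a face $\Phi|_I$, there is a Beck module $M$ over $\Phi$ with $D^*(\Phi,M)\cong D^*(\Phi|_I,M')$.*

*Proof.* It suffices to delete one direction. In the notation of Lemma 5, take $M=\rho_*M'$, with $\Phi$ acting through the unit $\Phi\to\rho_*\rho\Phi$. This module is Segal, and
$$\operatorname{Hom}_R(K,M)=\operatorname{Hom}_{\rho R}(\rho K,M').$$
The functor $\rho$ is exact, and it preserves free modules and augmentation ideals. Apply Theorem 1(a). ∎

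### Proof of (a)

Lemma 10 and Theorem 2 with $S=\emptyset$ give $\operatorname{cd}X_I\le\operatorname{cd}\Phi$.

Conversely, suppose that $\operatorname{cd}X_I\le d$ for all $I$. If $|I|=n-p$, then $Q_I$ lies in chain degrees $\ge p$. By (3), $\mathbb H^{q+1}(X_I,*;Q_I)=0$ whenever $p+q\ge d$. Theorem 1(b) now gives $\operatorname{cd}\Phi\le d$.

For a crossed module with $\pi_2=0$, the two spaces are $BG$ and $B\pi_1$, which gives the stated formula. Suppose $\pi_2\ne0$. The cohomology of the universal cover $K(\pi_2,2)$ is the cohomology of $B\Phi$ with coinduced coefficients. So it suffices to show that $K(\pi_2,2)$ has nonzero cohomology in arbitrarily high degrees.

Suppose first that $\pi_2$ has a nonzero homomorphism to a prime field. The corresponding class in degree $2$ pulls back nontrivially along some map from $\mathbb{CP}^\infty$. All its powers are therefore nonzero.

Otherwise $\pi_2$ is torsion and divisible, so it has a direct summand $\mathbb Z/p^\infty$. The fibre of $K(\mathbb Z/p^\infty,2)\to K(\mathbb Z,3)$ is $K(\mathbb Z[1/p],2)$, which is $\mathbb F_p$-acyclic. By the calculations of Cartan and Serre, $H^*(K(\mathbb Z,3);\mathbb F_p)$ is nonzero in arbitrarily high degrees. ∎

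### Proof of (b)

**(1)⇒(2).** A projective object is its own projective resolution.

**(2)⇒(3).** By Lemma 10, condition (2) passes to faces. By induction on $n$, we may assume that $X_I$ is homotopy equivalent to a wedge of circles for all proper subsets $I$.

For nonempty $S$, the space $\partial_SX$ is a union of $|S|$ subcomplexes, all of whose intersections are such spaces $X_I$. By Mayer–Vietoris, $H^r(\partial_SX;A)=0$ for $r>|S|$. This also holds for $S=\emptyset$. By Theorem 2,
$$H^{|S|+2}(X,\partial_SX;A)=D^1(\Phi,A[S])=0.$$
The exact sequence of the pair therefore gives
$$H^r(X;A)=0\qquad\text{for }2\le r\le n+2\text{ and all local systems }A. \tag{7}$$

Put $\pi=\pi_1X$. Since $H^2(\pi;A)$ embeds in $H^2(X;A)$, we have $\operatorname{cd}\pi\le1$. By the Stallings–Swan theorem [St, Sw], $\pi$ is free.

Suppose that $X$ is not aspherical, and let $r\ge2$ be least with $\pi_rX\ne0$. Then $r\le n+1$. The Serre spectral sequence of $X\to B\pi$ gives an exact sequence
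$$H^r(X;A)\to\operatorname{Hom}_\pi(\pi_rX,A)\to H^{r+1}(\pi;A)=0.$$
For $A=\pi_rX$ this contradicts (7). So $X\simeq B\pi$ is a wedge of circles up to homotopy.

**(3)⇒(1).** For $n\ge1$, regard $\Phi$ as a groupoid $s,t:\Phi^1\rightrightarrows\Phi^0$ in $\mathcal C_{n-1}$, using the last direction. Put $T=\ker s$. Call $\Phi$ *aspherical* if all the spaces $X_I$ are aspherical.

*Claim. If $\Phi$ is aspherical, then every subobject $W\subseteq\Phi$ with $W_{\mathbf 0}=1$ is trivial. If also $n\ge1$, then $t:T\to\Phi^0$ is injective.*

We prove the claim by induction, the case $n=0$ being trivial. For $I\subseteq\langle n-1\rangle$, the décalage sequence (2) gives exact sequences
$$\pi_{j+1}\mathrm d(\Phi|_{I\cup\{n\}})\to\pi_j\mathrm d(T|_I)\xrightarrow{t}\pi_j\mathrm d(\Phi^0|_I).$$
They show that $T$ is aspherical. For $I=\emptyset$ and $j=0$, they show that $t$ is injective on $T_{\mathbf 0}$. The inductive hypothesis for $T$ then gives $\ker(t|_T)=1$. Given $W$, the inductive hypothesis for $\Phi^0$ gives $W^0=1$. Hence $W^1\subseteq\ker s\cap\ker t=1$, and $W$ is trivial. This proves the claim.

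Now assume condition (3), and induct on $n$. For $n=0$, $\Phi$ is a free group. For $n\ge1$, the claim shows that $\Phi$ is the kernel-pair groupoid of the surjection
$$e:\Phi^0\to\Psi=\Phi^0/tT.$$
That is, there is one arrow $a\to b$ when $ea=eb$, and none otherwise. In particular $B(\Psi|_I)\simeq X_{I\cup\{n\}}$. By induction, $\Phi^0$ and $\Psi$ are projective in $\mathcal C_{n-1}$. Choose a section $\sigma$ of $e$.

Let $p:Y\to Z$ be a surjection in $\mathcal C_n$, and let $f:\Phi\to Z$ be a map. Define $\varphi:\Phi^0\to Z^1$ by $\varphi(a)=f(\sigma ea\to a)$. Lift $f\sigma:\Psi\to Z^0$ to $\psi:\Psi\to Y^0$.

By the bijections (1), the map $(p,s):Y^1\to Z^1\times_{Z^0}Y^0$ is surjective. So $(\varphi,\psi e)$ lifts to a map $\varphi':\Phi^0\to Y^1$. Using composition and inversion in the groupoid $Y$, set
$$f'(a)=t\varphi'(a),\qquad f'(a\to b)=\varphi'(b)\circ\varphi'(a)^{-1}.$$
The composite is defined because $s\varphi'=\psi e$. Composition and inversion are morphisms of $\mathcal C_{n-1}$, so $f'$ is an internal functor $\Phi\to Y$. It satisfies $pf'=f$. Thus $\Phi$ is projective. ∎

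## 7. Proof of Theorem 4

Now $n=1$. Beck modules form a Grothendieck abelian category, so there are enough injectives. For injective $E$ we have $D^q(\Phi,E)=\operatorname{Hom}(H_q\mathbb L,E)$. Hence $D^q(\Phi,-)$ vanishes on all injectives if and only if $H_q\mathbb L=0$.

**The truncation.** For an $R$-module $K$, the quotient $\tau K$ is the nerve of the fundamental groupoid of $K$. The action descends to this quotient because the fundamental groupoid functor preserves finite products and fixes $\Phi$. Thus
$$C\tau K=(N_1K/\partial N_2K\to N_0K).$$
Put $K'=\ker(K\to\tau K)$. Then $H_jCK'=H_jCK$ for $j\ge2$, and $H_jCK'=0$ for $j<2$.

**The homology of $\mathbb L$.** Splice a free resolution of $\mathfrak a$ with $R\to\mathbb Z$. This gives a free resolution $K_\bullet\to\mathbb Z$ with $K_0=R$. By Corollary 8, $H_q\mathbb L=H_{q+1}(\tau K_\bullet)$ for $q\ge1$.

The row $N_0\tau K_\bullet=N_0K_\bullet$ resolves $\mathbb Z$. So for $q\ge1$ we have $H_q\mathbb L=(Z_q\to0)$, where
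$$Z_q=H_{q+1}(N_1\tau K_\bullet)\cong H_{q+2}\operatorname{Tot}C\tau K_\bullet\cong H_{q+1}\operatorname{Tot}CK'_\bullet.$$
The last isomorphism holds because $\operatorname{Tot}CK_\bullet\simeq\mathbb Z$.

The identity component $\Phi^\circ$ of the simplicial group $\Phi$ is a $K(\pi_2,1)$. Its action on an $R$-module $K$ gives a natural $G$-equivariant map
$$H_j(\pi_2;\mathbb Z)\otimes_{\mathbb Z} H_0CK\to H_jCK.$$
This is an isomorphism for $K=R$, because the components of $\Phi$ are the translates of $\Phi^\circ$. Since $R\otimes\mathbb Z[\Delta^m]\to R$ is a weak equivalence, it is an isomorphism for all free $K$.

The double complex $CK'_\bullet$ therefore has a spectral sequence, with rows only for $j\ge2$,
$$E^1_{p,j}=H_j(\pi_2;\mathbb Z)\otimes H_0CK_p\ \Longrightarrow\ Z_{p+j-1}.$$
The functor $H_0C$ is right exact, so $E^2_{0,j}=H_j(\pi_2;\mathbb Z)$. We read off three facts:

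- $Z_1\cong H_2(\pi_2;\mathbb Z)=\wedge^2\pi_2$.
- If $\wedge^2\pi_2=0$, then $Z_2\cong H_3(\pi_2;\mathbb Z)$.
- If $H_j(\pi_2;\mathbb Z)=0$ for all $j\ge2$, then $Z_q=0$ for all $q\ge1$.

The first fact gives the formula for $D^1(\Phi,E)$.

**The equivalences.** A subgroup of $\mathbb Q$ is a directed union of torsion-free cyclic groups, so its homology vanishes above degree $1$. The third fact then proves (3)⇒(1). The implication (1)⇒(2) is trivial.

Assume (2). By the first two facts, $\wedge^2\pi_2=0$ and $H_3(\pi_2;\mathbb Z)=0$. Suppose that $\pi_2$ contains a subgroup $\mathbb Z/p$. Extend an embedding $\mathbb Z/p\to\mathbb Q/\mathbb Z$ to a character $\chi$ of $\pi_2$. Let $\beta$ be the Bockstein for $\mathbb Z\to\mathbb Q\to\mathbb Q/\mathbb Z$. The class
$$\chi\smile\beta\chi\in H^3(\pi_2;\mathbb Q/\mathbb Z)=\operatorname{Hom}(H_3(\pi_2;\mathbb Z),\mathbb Q/\mathbb Z)$$
restricts nontrivially to $\mathbb Z/p$, because its Bockstein there is a generator of $H^4(\mathbb Z/p;\mathbb Z)$. This contradicts $H_3(\pi_2;\mathbb Z)=0$.

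So $\pi_2$ is torsion-free. Since $\wedge^2\pi_2=0$, it has rank at most $1$, and therefore it embeds in $\mathbb Q$. ∎

Theorem 4 is consistent with Theorem 1(a), because an injective Beck module need not be injective among all $R$-modules. It also shows that the larger category in Theorem 1(a) cannot be replaced by the category of Beck modules. Unless $\pi_2$ embeds in $\mathbb Q$, the functors $D^*(\Phi,-)$ are not of the form $\operatorname{Ext}^*(K,-)$ in that category.
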